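\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[A short proof of the `liquid-solid' transition]{A short proof of the `liquid-solid' phase transition in a model for swarming, based on the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank and Lieb proved that the minimizers of a density-constrained swarming energy are `liquid' for small mass and `solid' for large mass. We derive both statements, for every attraction exponent, from the Euler--Lagrange conditions and the mean value inequality, without any regularity theory. The method also gives a short proof of their `no flat-spots' theorem for arbitrary subharmonic functions.
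\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns a minimization problem due to Burchard, Choksi and Topaloglu \cite{BCT}. Fix $\alpha>0$. The energy of a density $\rho$ on $\R^3$ is
$$
\mathcal E_\alpha[\rho] = \frac12\iint_{\R^3\times\R^3} \rho(x) \left( \frac{1}{|x-y|} + |x-y|^\alpha \right) \rho(y)\,dx\,dy \,,
$$
and the ground state energy at mass $m>0$ is
$$
E_\alpha(m) =\inf\left\{ \mathcal E_\alpha[\rho]:\ 0\leq \rho\leq 1\,,\ \int_{\R^3}\rho\,dx = m \right\}.
$$
One may picture a swarm whose members repel each other at short range, attract each other at long range, and cannot be packed beyond density one. The infimum is attained \cite{CFT}. A minimizer is called `liquid' if none of its mass is packed at density one, and `solid' if all of it is.

We give a new proof of the two main theorems of Frank and Lieb \cite{FL}.

\begin{theorem}\label{liquid}
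Let $\alpha>0$. There is an $m_{c_1}(\alpha)>0$ such that $|\{\rho=1\}|=0$ for every minimizer $\rho$ of $E_\alpha(m)$ with $m<m_{c_1}(\alpha)$.
\end{theorem}

\begin{theorem}\label{solid}
Let $\alpha>0$. There is an $m_{c_2}(\alpha)<\infty$ such that $|\{\rho=1\}|=m$ for every minimizer $\rho$ of $E_\alpha(m)$ with $m>m_{c_2}(\alpha)$.
\end{theorem}

The case $\alpha=2$ had been solved explicitly in \cite{BCT}. For general $\alpha$, the proofs of both theorems in \cite{FL} use a bound on the diameter of the support, obtained by cutting and dilating the minimizer. They also use the second order Sobolev regularity of the potential and the vanishing of weak derivatives on level sets. For Theorem~\ref{liquid}, moreover, the Lagrange multiplier is identified with $E_\alpha'(m)$, and the problem is compared with the one without the constraint $\rho\leq 1$. This requires the existence and boundedness of unconstrained minimizers. Their boundedness is a theorem of Carrillo, Delgadino and Mellet \cite{CDM} which rests on the regularity theory of the obstacle problem. The survey \cite{F} describes the same route, and we know of no other. Theorem~\ref{solid} also follows from the later, stronger result \cite{FL2} that minimizers of large mass are balls, which depends on a quantitative Riesz rearrangement inequality.

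None of these ingredients is needed here. We keep the basic idea of \cite{FL}, which is to compare the attractive and the repulsive contributions to the Laplacian of the potential, and we make three changes.

First, for small mass we translate the set $\{\rho=1\}$ as a rigid body in the frozen potential of $\rho$. By the Euler--Lagrange conditions it sits at a minimum of the potential energy, and this is excluded by the argument behind Earnshaw's classical theorem on electrostatic instability \cite{E}. This step replaces the whole discussion of the unconstrained problem.

Second, instead of the diameter of the support we bound the Lagrange multiplier. For this it is enough to note that a ball of volume larger than $m$ cannot be full.

Third, flat spots of the potential are excluded by iterating the mean value inequality over dyadic balls. This is a growth lemma of a familiar type \cite{L}. Its use at density points is due to Eremenko and Sodin \cite{ES} and appears in \cite[Appendix~B]{FL}, where it is carried out with Poisson integrals over selected spheres and combined with a lemma of Grishin. With solid averages it takes a few lines. In the appendix we recover from it the general `no flat-spots' theorem of \cite{FL}; a different proof of that theorem, by singular integrals, is in \cite{APR}.

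Finally, we recall the consequence for shape optimization drawn in \cite{FL}. By \cite{BCT}, the infimum of $\mathcal E_\alpha[\chi_\Omega]$ over sets with $|\Omega|=m$ equals $E_\alpha(m)$. Hence an optimal set exists for $m>m_{c_2}(\alpha)$ and none exists for $m<m_{c_1}(\alpha)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Subharmonic functions at points of density}

A subharmonic function is upper semi-continuous and is bounded at the center of a ball by its average over the ball. A continuous function with non-negative Laplacian is subharmonic \cite[Thm.~9.3]{LL}; all Laplacians are taken in the sense of distributions. We call $x$ a \emph{density point} of a measurable set $S$ if $|B_r(x)\setminus S|/|B_r|\to0$ as $r\to0$. By Lebesgue's theorem, almost every point of $S$ has this property.

\begin{proposition}\label{growth}
Let $u$ be subharmonic near $x\in\R^d$ with $u(x)>-\infty$. If $x$ is a density point of $\{u\leq u(x)\}$, then
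$$
M(r):=\sup_{B_r(x)}u-u(x)=O(r^3) \qquad\text{as}\ r\to0 \,.
$$
\end{proposition}

\begin{proof}
We may take $x=0$ and $u(0)=0$. For all sufficiently small $r$ we have $0\leq M(r)<\infty$ and $|\{u>0\}\cap B_r|\leq\frac18|B_{r/2}|$. If $y\in B_{r/2}$, then $B_{r/2}(y)\subset B_r$, so
$$
u(y)\leq \frac{1}{|B_{r/2}|}\int_{B_{r/2}(y)}u\,dz
\leq \frac{|\{u>0\}\cap B_r|}{|B_{r/2}|}\,M(r)\leq \frac{M(r)}8 \,.
$$
Thus $M(r/2)\leq M(r)/8$. Since $M$ is non-decreasing, iteration gives the claim.
\end{proof}

\begin{corollary}[No approximate local maxima]\label{nomax}
Let $u$ be continuous and satisfy $\Delta u\geq\epsilon$ near $x\in\R^d$ for some $\epsilon>0$. Then $x$ is not a density point of $\{u\leq u(x)\}$.
\end{corollary}

\begin{proof}
The mean value inequality for the subharmonic function $u(y)-\epsilon|y-x|^2/(2d)$ gives $M(r)\geq \epsilon r^2/(2d+4)$ for small $r$. So $M(r)$ is not $O(r^3)$.
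\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The potential and the Euler--Lagrange conditions}\label{sec:el}

From now on $\rho$ is a minimizer of $E_\alpha(m)$, and we put
$$
\phi = \left(|\cdot|^{-1}+|\cdot|^\alpha\right)*\rho \,,
\qquad
w = \frac{\alpha(\alpha+1)}{4\pi}\ |\cdot|^{\alpha-2}*\rho \,.
$$
Since $\int\phi\rho\,dx=2E_\alpha(m)<\infty$, the potential $\phi$ is finite at some point, and hence $\int|y|^\alpha\rho(y)\,dy<\infty$. It follows that $|\cdot|^\gamma*\rho$ is finite and continuous whenever $-3<\gamma\leq\alpha$. Indeed, for the kernel $\max\{|z|,1\}^\gamma$ this holds by dominated convergence, and the remainder is the convolution of an $L^1$ function with an $L^\infty$ function.

In particular, $\phi$ and $w$ are continuous. By Fatou's lemma, $\phi(x)\to\infty$ as $|x|\to\infty$. The identities $\Delta|z|^{-1}=-4\pi\delta_0$ and $\Delta|z|^\alpha=\alpha(\alpha+1)|z|^{\alpha-2}$ give
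\begin{equation}\label{eq:lap}
\Delta\phi = 4\pi\,(w-\rho) \,.
\end{equation}

Define the `chemical potential' $\mu\in[0,\infty)$ as the essential infimum of $\phi$ on $\{\rho<1\}$. The following conditions are from \cite[Lem.~4.2]{BCT}; we include the standard proof.

\begin{lemma}\label{el}
One has $\phi\geq\mu$ a.e.\ on $\{\rho<1\}$ and $\phi\leq\mu$ a.e.\ on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
The first inequality holds by definition. If the second fails, there are $t>\mu$ and $\delta>0$ such that both $\{\rho>\delta,\ \phi>t\}$ and $\{\rho<1-\delta,\ \phi<t\}$ have positive measure. Choose bounded subsets $P$ of the former and $Q$ of the latter with $|P|=|Q|>0$. For $0<s<\delta$ the density $\rho+s(\chi_Q-\chi_P)$ is admissible, and its energy is
$$
\mathcal E_\alpha[\rho]+s\left(\int_Q\phi\,dx-\int_P\phi\,dx\right)+O(s^2) \,.
$$
The coefficient of $s$ is negative, which contradicts minimality.
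\end{proof}

Thus $\rho$ vanishes almost everywhere outside the compact set
$$
K:=\{\phi\leq\mu\} \,.
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bound on the chemical potential}

Let $R:=m^{1/3}$. The constants implicit in $\lesssim$ and $\gtrsim$ depend only on $\alpha$.

\begin{lemma}\label{mu}
One has $\mu\lesssim R^2+R^{3+\alpha}$.
\end{lemma}

\begin{proof}
If $0\leq\sigma\leq1$ has mass $m$, then for every $x$
\begin{equation}\label{eq:coulomb}
\int_{\R^3}\frac{\sigma(y)}{|x-y|}\,dy\leq\int_{B_R}\frac{dz}{|z|}+\frac mR\lesssim R^2 \,.
\end{equation}
A ball of volume $m$ has diameter less than $2R$, so using it as a trial state we find $\int\phi\rho\,dx=2E_\alpha(m)\lesssim m(R^2+R^{3+\alpha})$. Hence $\phi(a)\lesssim R^2+R^{3+\alpha}$ at some point $a$. For $x\in B_R(a)$ we have $|x-y|^\alpha\leq2^\alpha(R^\alpha+|a-y|^\alpha)$ and therefore, by \eqref{eq:coulomb},
$$
\phi(x)\lesssim R^2+mR^\alpha+\phi(a)\lesssim R^2+R^{3+\alpha} \,.
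$$
Since $|B_R(a)|>m$, this ball meets $\{\rho<1\}$ in a set of positive measure. Consequently $\mu\leq\sup_{B_R(a)}\phi$.
\end{proof}

\begin{corollary}\label{w}
On $K$ one has $w\lesssim R^{1/2}$ if $R\leq1$, and $w\gtrsim R^{1+\alpha}$ if $R\geq1$.
\end{corollary}

\begin{proof}
Let $x\in K$. If $R\leq1$, then $\phi(x)\lesssim R^2$ by Lemma \ref{mu}. Splitting the integral that defines $w$ at $|x-y|=R^{1/2}$, we get
$$
w(x)\lesssim\int_{|z|<R^{1/2}}|z|^{\alpha-2}\,dz+\frac{\phi(x)}{R}
\lesssim R^{(1+\alpha)/2}+R\lesssim R^{1/2} \,.
$$

If $R\geq1$, then $\phi(x)\lesssim mR^\alpha$. The mass of $\rho$ outside $B_{LR}(x)$ is at most $\phi(x)/(LR)^\alpha$, which is at most $m/4$ for a suitable $L\geq1$ depending only on $\alpha$. The mass inside $B_{R/3}(x)$ is at most $|B_{R/3}|<m/4$. So at least half of the mass lies in the shell $R/3\leq|x-y|\leq LR$, and $w(x)\gtrsim mR^{\alpha-2}=R^{1+\alpha}$.
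\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorems \ref{liquid} and \ref{solid}}

\subsection{Plan of the proof}

By Corollary \ref{w} there are positive, finite constants $m_{c_1}(\alpha)$ and $m_{c_2}(\alpha)$, independent of the minimizer, such that
$$
w<1\ \text{on}\ K\quad\text{if}\ m<m_{c_1}(\alpha) \,,
\qquad
w>1\ \text{on}\ K\quad\text{if}\ m>m_{c_2}(\alpha) \,.
$$
We show that $\rho$ is liquid whenever $w<1$ on $K$, and solid whenever $w>1$ on $K$. (For $\alpha=2$ one has $w\equiv3m/(2\pi)$, so these criteria locate the transition exactly, at $m=2\pi/3$.)

\subsection{Small mass -- Proof of Theorem \ref{liquid}}

Assume that $w<1$ on $K$. By Lemma~\ref{el}, the bounded set $A:=\{\rho=1\}\cap K$ differs from $\{\rho=1\}$ by a null set, and we have $\phi\leq\mu$ on $A$ and $\phi\geq\mu$ a.e.\ outside $A$. Consider the potential energy of its translates,
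$$
F(h):=\int_A\phi(x+h)\,dx \,,\qquad h\in\R^3 \,.
$$
This continuous function has a global minimum at $h=0$, because
$$
F(h)-F(0)=\int_{\R^3}(\chi_{A+h}-\chi_A)(\phi-\mu)\,dx
$$
and the integrand is non-negative almost everywhere. By \eqref{eq:lap} and Fubini's theorem,
$$
\Delta F(h)=4\pi\int_{A}(w-\rho)(x+h)\,dx \,.
$$
The right side is continuous in $h$, since translation is continuous in $L^1_\loc$, and at $h=0$ it equals $4\pi\int_A(w-1)\,dx$. If $|A|>0$, this number is negative. Then $\Delta(-F)\geq\epsilon>0$ near the maximum point $0$ of $-F$, contrary to Corollary \ref{nomax}. Hence $|\{\rho=1\}|=|A|=0$. \qed

\subsection{Large mass -- Proof of Theorem \ref{solid}}\label{sec:large}

Assume that $w>1$ on $K$, and let $x$ be any point with $\phi(x)=\mu$. By \eqref{eq:lap} and the continuity of $w$, there is an $\epsilon>0$ such that
$$
\Delta\phi\geq4\pi(w-1)\geq\epsilon \qquad\text{near}\ x \,.
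$$
By Corollary \ref{nomax}, $x$ is not a density point of $\{\phi=\mu\}$. Lebesgue's theorem now gives $|\{\phi=\mu\}|=0$. But $\phi=\mu$ a.e.\ on $\{0<\rho<1\}$ by Lemma \ref{el}. Thus $\rho\in\{0,1\}$ almost everywhere, and $|\{\rho=1\}|=m$. \qed

\subsection{Extension to weaker repulsion}

It is noted in \cite{FL} that Theorem \ref{solid} persists for the kernels $|z|^{-\beta}+|z|^\alpha$ with $0<\beta<1$ and $\alpha>0$. The proof above covers them as well, with constants now depending also on $\beta$. Lemma \ref{el} is unchanged. In \eqref{eq:coulomb} and Lemma \ref{mu} the term $R^2$ becomes $R^{3-\beta}$, so still $w\gtrsim R^{1+\alpha}$ on $K$ for $R\geq1$. In place of \eqref{eq:lap} we have
$$
\Delta\phi=4\pi w-\beta(1-\beta)\ |\cdot|^{-\beta-2}*\rho \,.
$$
The last term is continuous by Section \ref{sec:el}, and it is $O(R^{1-\beta})$ by the splitting used in \eqref{eq:coulomb}. So for large $m$ the continuous function $\Delta\phi$ is positive on $K$, and we conclude as in Subsection \ref{sec:large}.

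%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Flat spots of general subharmonic functions}

The following theorem of \cite[Appendix B]{FL}, whose proof is credited there to Sodin, was not used above. It too is a quick consequence of Proposition \ref{growth}.

\begin{theorem}
Let $u\in L^1_\loc(\Omega)$ be subharmonic on an open set $\Omega\subset\R^d$. Suppose that the measure $\nu=\Delta u$ gives positive mass to every Borel subset of $\Omega$ of positive Lebesgue measure. Then $|\{u=\tau\}|=0$ for every $\tau\in\R$.
\end{theorem}

\begin{proof}
We may take $\tau=0$. Let $x\in S:=\{u=0\}$ be a density point of $S$, so that $M(r)=\sup_{B_r(x)}u=O(r^3)$ by Proposition \ref{growth}. For small $r$ choose $0\leq\zeta\in C_c^\infty(B_r(x))$ with $\zeta=1$ on $B_{r/2}(x)$ and $|\Delta\zeta|\leq C_d\,r^{-2}$. Since $\int\Delta\zeta\,dy=0$ and, by the mean value inequality, $\int_{B_r(x)}u\,dy\geq0$, we have
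\begin{align*}
\nu(B_{r/2}(x)) & \leq\int_{B_r(x)}(u-M(r))\,\Delta\zeta\,dy \\
& \leq \frac{C_d}{r^2}\int_{B_r(x)}(M(r)-u)\,dy
\leq \frac{C_d\,M(r)}{r^2}\,|B_r| = O(r^{d+1}) \,.
\end{align*}
Thus $\nu(B_r(x))/|B_r|\to0$ for almost every $x\in S$. By the differentiation theorem for measures \cite[Thm.~3.22]{Fo}, this ratio converges almost everywhere to the density of the absolutely continuous part of $\nu$, which therefore vanishes a.e.\ on $S$. Let $N$ be a Borel set with $|N|=0$ that carries the singular part of $\nu$. Then $\nu(S\setminus N)=0$, and the assumption on $\nu$ gives $|S|=|S\setminus N|=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
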